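# Optimal non-additive Casimir atomic phases near material surfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine when the Casimir phases of a multiple-path atom interferometer are non-additive, and how large the effect can be. At zero temperature, non-additivity requires that the motion leave real excitations in the environment. We show that the phase of order $v/c$ predicted earlier for a ground-state atom near a perfect conductor therefore does not occur. Material surfaces, in contrast, produce non-additive phases without any retardation. We obtain them in closed form for fast and slow trajectories near an Ohmic conductor, and to all orders in the atom-field coupling for long paths parallel to the surface. Near a surface resonance, the non-additive phase can be 3.8 times the quasi-static van der Waals phase. It also attains the largest value that quantum mechanics allows for a given small loss of visibility.

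---

An environment changes both the modulus and the phase of the coherences of a quantum system [1]. Atom interferometers near a surface are sensitive to both effects. They have measured the van der Waals (vdW) phase [2], and the theory of their loss of contrast is well developed [3]. A less explored possibility is that the relative phases of three arms fail to add up to zero, which no potential acting on the atoms can cause.

Here we identify the mechanism of this non-additivity and find a configuration in which it is optimal. The effect, so far regarded as a small relativistic correction, can exceed the vdW phase itself.

Non-additive Casimir phases were introduced by Impens, Ccapa Ttira and Maia Neto [4], building on Ref. [5]. They considered a ground-state atom of transition frequency $\omega_0$ and static polarizability $\alpha$. For vertically aligned paths at heights $z_j(t)$ above a perfect conductor, they obtained the double-path (DP) phase

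$$
\phi^{\rm DP}_{jk}=\frac{3\omega_0\alpha}{4\pi\epsilon_0c}\int_0^Tdt\,\frac{\dot z_k-\dot z_j}{(z_j+z_k)^3},\tag{1}
$$

estimated at less than a microradian. The theory was extended to wide wave packets [6] and to spinning particles [7]. The review [8] retains Eq. (1) and suggests that the response time of real materials could enhance motional phases. Work on quantum friction has treated excitation rates [9], forces [10,11] and phases of internal states [12], but to our knowledge not the additivity of phases between paths.

In this article, we first relate non-additivity to real excitations and show that Eq. (1) must be abandoned. We then derive its replacements for an Ohmic conductor, Eqs. (15) and (17). Our main results concern paths displaced along the direction of flight. They are the optimal phase (20), the all-orders expression (22), and Eq. (24), which reaches one radian with more than half of the visibility left.

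We use the model of Ref. [4]. Three narrow wave packets follow prescribed non-relativistic paths $\mathbf r_j(t)$ above a surface at $z=0$. Their environment consists of an isotropic harmonic dipole $\hat{\mathbf d}$, initially in its ground state, and of the electromagnetic field. The field temperature $\Theta$ is zero unless stated otherwise. On path $j$, the coupling $-\hat{\mathbf d}\cdot\hat{\mathbf E}(\mathbf r_j(t))$ generates an evolution $U_j$ of the environment. The coherence between two arms is multiplied by

$$
F_{jk}=\langle U_k^\dagger U_j\rangle\equiv e^{i\phi_{jk}-\Gamma_{jk}}.\tag{2}
$$

We define the non-additive phase and the mean decoherence exponent by

$$
\Phi=\phi_{12}+\phi_{23}+\phi_{31},\qquad \Gamma=\tfrac13(\Gamma_{12}+\Gamma_{23}+\Gamma_{31}).\tag{3}
$$

All single-path phases, including the quasi-static vdW phase, drop out of $\Phi$.

At zero temperature, $\Phi$ is the Bargmann phase [13] of the three final states of the environment. At any temperature $F$ is a Gram matrix, so that

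$$
\det F=1-\sum_{j<k}|F_{jk}|^2+2e^{-3\Gamma}\cos\Phi\ge0 .
$$

The inequality of arithmetic and geometric means gives $\sum_{j<k}|F_{jk}|^2\ge3e^{-2\Gamma}$. We thus recover the known constraint on Bargmann invariants [14]:

$$
\cos\Phi\ge\tfrac12\left(3e^{\Gamma}-e^{3\Gamma}\right),\qquad\text{hence}\qquad|\Phi|\le\sqrt3\,\Gamma+O(\Gamma^2).\tag{4}
$$

No environment can produce a non-additive phase without reducing the visibility.

The role of real excitations can be stated without perturbation theory. Let the atom rest at the same point before and after the interferometer, with the coupled environment initially in its non-degenerate ground state. If every path returns the environment to that state, then $F_{jk}$ factorizes and $\Phi=0$.

Conversely, take any excursion that excites the environment with probability $0<p<1/2$, and let the paths be copies of it delayed by times $t_j$. Invariance under time translations gives

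$$
F_{jk}=f(t_j-t_k),\qquad f(\tau)=\overline{e^{iW\tau/\hbar}},\tag{5}
$$

where the average is over the deposited energy $W\ge0$, as in interferometric measurements of work [15]. Since ${\rm Re}\,f\ge1-2p>0$, we have $|\arg f|<\pi/2$. If $\Phi$ vanished for all delays, $\arg f$ would be additive and bounded, and hence zero. The distribution of $W$ would then be even, which contradicts $p>0$. Every such excursion therefore yields non-additive phases for suitable delays.

We now evaluate the phases. To first order in $\alpha$, the Dyson expansion of Eq. (2) reads

$$
\ln F_{jk}=i(\varphi_j-\varphi_k)+C_{jk}-\tfrac12(C_{jj}+C_{kk}),\tag{6}
$$

with real single-path phases $\varphi_j$. Using $\langle\hat d_a(t')\hat d_b(t)\rangle=\frac12\hbar\omega_0\alpha\,\delta_{ab}e^{-i\omega_0(t'-t)}$, the cross term is

$$
C_{jk}=\frac{\omega_0\alpha}{2\hbar}\iint dt\,dt'\,e^{-i\omega_0(t'-t)}\big\langle\hat{\mathbf E}(\mathbf r_k(t'),t')\cdot\hat{\mathbf E}(\mathbf r_j(t),t)\big\rangle .\tag{7}
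$$

This is the complete double-path diagram of Ref. [6], and $\phi^{\rm DP}_{jk}={\rm Im}\,C_{jk}$. Expanding the field in modes $\mathbf e_\mu$ of frequencies $\omega_\mu$ turns $C_{jk}$ into the scalar product $(f_k,f_j)=\sum_\mu\mathbf f_{k\mu}^*\cdot\mathbf f_{j\mu}$ of the excitation amplitudes

$$
\mathbf f_{j\mu}=\sqrt{\frac{\omega_0\alpha}{2\hbar}}\int dt\,e^{i(\omega_0+\omega_\mu)t}\,\mathbf e_\mu^*(\mathbf r_j(t)).\tag{8}
$$

Only differences of amplitudes enter the observables:

$$
\Gamma_{jk}=\tfrac12\|f_j-f_k\|^2,\qquad\Phi={\rm Im}\,(f_2-f_3,\,f_1-f_3).\tag{9}
$$

We begin with the perfect conductor, keeping retardation in full. Take smooth paths $\mathbf r_j(t)=\mathbf X_j(t/T)$ that coincide outside $0<t<T$, and increase $T$ at fixed $\mathbf X_j$. Each mode is a sum of two plane waves with wave number $q$ and amplitude proportional to $\sqrt q$. Apart from this amplitude, a plane wave contributes to $f_j-f_k$ the term

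$$
-iT\int_0^1d\beta\int_0^1dy\;\mathbf q\cdot(\mathbf X_j-\mathbf X_k)\,e^{i(\omega_0+cq)T\psi(y)},\qquad
\psi=y-\frac{\mathbf q\cdot[\beta\mathbf X_j+(1-\beta)\mathbf X_k]}{(\omega_0+cq)T}.
$$

Once the speeds are below $c/2$, we have $\psi'\ge1/2$, and all derivatives of $\psi$ are bounded uniformly in $\mathbf q$, $\beta$ and $T$. Integrating by parts $m$ times in $y$ produces no boundary terms, and bounds the expression by a constant times $qT[(\omega_0+cq)T]^{-m}$. Summing over modes and applying the Schwarz inequality to Eq. (9), we find

$$
\Gamma,\ |\Phi|\ \le\ B_m\,T^{2-2m}\int_0^\infty\frac{q^5\,dq}{(\omega_0+cq)^{2m}}\qquad\text{for every }m\ge4,\tag{10}
$$

with $B_m$ independent of $T$. At first order in $\alpha$, the non-additive phase thus vanishes to all orders in the velocity. The same bound holds in free space, and hence for the surface-dependent part alone.

This rules out Eq. (1), which is independent of $T$ and has a nonzero cyclic sum on such paths. For example, for constant $z_3$ and small excursions $z_{1,2}=z_3+\delta_{1,2}(t)$, that sum is proportional to the area enclosed by the loop $(\delta_1,\delta_2)$.

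We turn to a material surface of permittivity $\epsilon(\omega)$, at distances where retardation is negligible. The fluctuation-dissipation theorem gives [17]

$$
\langle\hat E_a(\mathbf r',t')\hat E_b(\mathbf r,t)\rangle=\frac{\hbar}{4\pi\epsilon_0}\Big(\partial'_a\partial_b\frac1R\Big)\int\frac{d\omega}{2\pi}\,\sigma(\omega)\,e^{-i\omega(t'-t)} .\tag{11}
$$

Here $\sigma=2[n(\omega)+1]\,{\rm Im}\,\mathcal R(\omega)$, where $\mathcal R=(\epsilon-1)/(\epsilon+1)$ and $n$ is the Bose factor. The length $R$ is the distance from $\mathbf r'$ to the image of $\mathbf r$, and we write $Z=z+z'$. The cross terms below all have the form

$$
C_{jk}=\iint dt\,dt'\,g(\mathbf r_k(t'),\mathbf r_j(t))\int\frac{d\Omega}{2\pi}\,s(\Omega)\,e^{-i\Omega(t'-t)},\tag{12}
$$

with real $g$ and $s$. Only the odd part $s_{\rm o}$ of $s$ contributes to the phase. Suppose that $s_{\rm o}=s_1\Omega+s_3\Omega^3$ at the frequencies contained in the motion, which are of order $v/z$. The Fourier transform of $s_{\rm o}$ is then a sum of derivatives of $\delta(t'-t)$, and

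$$
\phi^{\rm DP}_{jk}=\int dt\,\big(s_3\partial_\tau^3-s_1\partial_\tau\big)\,g\big(\mathbf r_k(t+\tfrac\tau2),\mathbf r_j(t-\tfrac\tau2)\big)\Big|_{\tau=0}.\tag{13}
$$

Equation (7) corresponds to $g=(\omega_0\alpha/4\pi\epsilon_0)\,\partial_Z^2R^{-1}$ and $s(\Omega)=\sigma(\Omega-\omega_0)$. An Ohmic conductor of resistivity $\rho$ has ${\rm Im}\,\mathcal R=\omega\tau_c$ at low frequencies, with $\tau_c=2\epsilon_0\rho$. Setting $h(\omega)=\omega\coth(\hbar\omega/2k_B\Theta)$, we obtain

$$
s_{\rm o}(\Omega)=\tau_c\,\Omega+\frac{\tau_c}{2}\big[h(\Omega-\omega_0)-h(\Omega+\omega_0)\big].\tag{14}
$$

The first term comes from dipole fluctuations. The second comes from field fluctuations, which Ref. [4] neglects. At $\Theta=0$, *the two cancel exactly for $|\Omega|<\omega_0$*.

Since $|h'|\le1$, however, the second term never exceeds $\tau_c\omega_0$ in magnitude. For fast motion, $v/z\gg\omega_0$, it is negligible at any temperature, and Eq. (13) gives

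$$
\phi^{\rm DP}_{jk}=-\frac{\omega_0\alpha\tau_c}{4\pi\epsilon_0}\int dt\;\partial_\tau\frac{3Z^2-R^2}{R^5}\bigg|_{\tau=0}.\tag{15}
$$

For the vertically aligned paths of Ref. [4], this becomes

$$
\phi^{\rm DP}_{jk}=\frac{3\omega_0\alpha\tau_c}{4\pi\epsilon_0}\int dt\,\frac{\dot z_k-\dot z_j}{(z_j+z_k)^4}.\tag{16}
$$

Replacing $\tau_c$ by $(z_j+z_k)/c$ under the integral reproduces Eq. (1). That equation thus treats retardation as a lag of the electrostatic image, but a perfect mirror has no such lag. The trace of its reflected response is $(2\pi\epsilon_0)^{-1}\partial_Z^2[\delta(\tau-R/c)/R]$. The term of order $1/c$ in the bracket is $-\delta'(\tau)/c$, which the spatial derivative removes.

In the slow regime, where $v/z$ and $k_B\Theta/\hbar$ are both much smaller than $\omega_0$, the dipole is not excited. Its adiabatic elimination leaves the coupling $-\alpha\hat{\mathbf E}^2/2$, which creates and scatters surface excitations. Wick's theorem gives $C_{jk}=(\alpha^2/2\hbar^2)\iint\sum_{ab}\langle\hat E_a\hat E_b\rangle^2$. Since $\sum_{ab}(\partial'_a\partial_bR^{-1})^2=6R^{-6}$, this has the form (12) with

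$$
g=3\Big(\frac{\alpha}{4\pi\epsilon_0}\Big)^2R^{-6},\qquad s(\Omega)=\int\frac{d\omega}{2\pi}\,\sigma(\omega)\sigma(\Omega-\omega).
$$

If the Ohmic law holds up to the thermal frequencies, then

$$
\begin{aligned}
s(\Omega)&=\frac{2\tau_c^2}{\pi}[n(\Omega)+1]\int d\omega\,\omega(\Omega-\omega)\,[n(\omega)-n(\omega-\Omega)]\\
&=\frac{\tau_c^2}{3\pi}[n(\Omega)+1]\,\Omega\,(\Omega^2+\omega_\Theta^2),
\end{aligned}
$$

where $\omega_\Theta=2\pi k_B\Theta/\hbar$. We have used that the integral equals $\Omega^3/6+4\Omega\int_0^\infty\omega\,n(\omega)\,d\omega$. The odd part is the polynomial $\tau_c^2\Omega(\Omega^2+\omega_\Theta^2)/6\pi$, so that

$$
\phi^{\rm DP}_{jk}=\frac{\alpha^2\rho^2}{8\pi^3}\int dt\,\big(\partial_\tau^3-\omega_\Theta^2\,\partial_\tau\big)R^{-6}\Big|_{\tau=0}.\tag{17}
$$

This is the leading DP phase for arbitrary slow trajectories. For ordinary atoms it is very small, since $[\alpha/4\pi\epsilon_0(2z)^3]^2\lesssim10^{-12}$ at $z=20$ nm.

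From now on we consider parallel paths $\mathbf r_j=(x_j+vt,0,z_j)$, coupled to the surface for a time $T\gg z_j/v$. At equal heights, $F_{jk}$ is the characteristic function of the momentum given to the surface, as in decoherence by photon scattering [16]. The slope of $\hbar\phi^{\rm DP}_{jk}/T$ in $x_k-x_j$ at zero separation is therefore the drag force. This provides a check of Eq. (17). At $\Theta=0$ it gives $18\hbar\alpha^2\rho^2v^3/[\pi^3(2z)^{10}]$, the quantum friction force of Ref. [10] including its rolling contribution.

For these paths it is convenient to introduce the $3\times3$ spectrum

$$
\mathsf S_{jk}(\nu)_{ab}=\frac1\hbar\int d\tau\,e^{i\nu\tau}\langle\hat E_a(\mathbf r_k(\tau),\tau)\hat E_b(\mathbf r_j(0),0)\rangle .
$$

The two-dimensional Fourier expansion of $1/R$ in Eq. (11) gives

$$
\mathsf S_{jk}(\nu)=\frac1{4\pi\epsilon_0}\int\frac{d^2q}{2\pi}\,q\,\mathbf w\mathbf w^\dagger\,\sigma(\nu+q_xv)\,e^{iq_x(x_k-x_j)-q(z_j+z_k)},\tag{18}
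$$

where $\mathbf w=(i\mathbf q/q,-1)$. Equation (7) becomes $C_{jk}=\frac12\omega_0\alpha T\,{\rm tr}\,\mathsf S_{jk}(-\omega_0)$.

We now come to our main result. Let the three paths have the same height $z$, and let the surface have a sharp resonance, $\mathcal R=\mathcal R_0\omega_s^2/[\omega_s^2-(\omega+i0)^2]$. At $\Theta=0$ we have $\sigma=\pi\mathcal R_0\omega_s\delta(\omega-\omega_s)$, and the second-order level shift gives the quasi-static phase

$$
\varphi^{\rm vdW}=\frac{\mathcal R_0\,\omega_s}{\omega_0+\omega_s}\,\varphi_0,\qquad\varphi_0=\frac{\omega_0\alpha T}{4\pi\epsilon_0(2z)^3}.
$$

Define $q_\pm=(\omega_s\pm\omega_0)/v$. In $\mathsf S_{jk}(-\omega_0)$ the delta function selects $q_x=q_+$. The remaining integral is $\int dq_y\,q\,e^{-2qz}=q_+^2[K_0(u)+K_2(u)]$, where $u=2q_+z$ and $K_0$, $K_2$ are modified Bessel functions. Hence

$$
C_{jk}=N\,e^{iq_+(x_k-x_j)},\qquad N=\frac{u^3}{2}\,[K_0(u)+K_2(u)]\,\varphi^{\rm vdW}.\tag{19}
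$$

Here $N$ is the probability of exciting the atom together with a surface mode, a process known from quantum friction [9]. Choose the spacings $x_2-x_1=x_3-x_2=2\pi/(3q_+)$. Then $C_{12}=C_{23}=C_{31}=Ne^{2\pi i/3}$, and

$$
\Phi=\sqrt3\,\Gamma=\frac{3\sqrt3}{4}\,u^3\,[K_0(u)+K_2(u)]\;\varphi^{\rm vdW}.\tag{20}
$$

This saturates the bound (4) at leading order, so *no environment gives a larger non-additive phase for the same small loss of visibility*. Moreover, the ratio $\Phi/\varphi^{\rm vdW}$ contains no factor $v/c$. At $v=(\omega_0+\omega_s)z$ we have $u=2$, and the tabulated values $K_0(2)=0.114$ and $K_2(2)=0.254$ give $\Phi\simeq3.8\,\varphi^{\rm vdW}$.

Equation (20) holds while the transition probabilities are small. To go beyond this regime, we adapt the Gaussian integration used in the counting statistics of harmonic systems [18]. For the moment the heights, permittivity and temperature are arbitrary. Define the time-ordered field response and the dressed polarizability by

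$$
\mathsf G_j(\nu)_{ab}=\frac i\hbar\int d\tau\,e^{i\nu\tau}\langle\mathcal T\hat E_a(\mathbf r_j(\tau),\tau)\hat E_b(\mathbf r_j(0),0)\rangle,\qquad
\mathsf A_j=\Big[\frac{\omega_0^2-\nu^2}{\alpha\omega_0^2}-\mathsf G_j\Big]^{-1}.
$$

We assume that the dressed dipole is damped, which excludes motion-induced instabilities [19]. We also take $T$ much longer than its relaxation time, so that the initial and final conditions do not affect the terms proportional to $T$.

Write Eq. (2) as a path integral over forward and backward dipole histories $\mathbf D=(\mathbf d_+,\mathbf d_-)$. The field average is Gaussian and leaves the weight $\exp[-\hbar^{-1}\int_0^\infty(d\nu/2\pi)\,\mathbf D^\dagger\mathsf M\mathbf D]$, with

$$
\mathsf M(\nu)=\begin{pmatrix}i\mathsf A_j^{-1}&-\mathsf S_{jk}^{\rm t}(-\nu)\\[2pt]-\mathsf S_{jk}(\nu)&-i(\mathsf A_k^\dagger)^{-1}\end{pmatrix},\tag{21}
$$

where ${\rm t}$ denotes the transpose. The frequencies have density $T/2\pi$, and each contributes a factor $1/\det\mathsf M$. By the Schur formula, $\det\mathsf M$ is the product of two single-path determinants and a cross factor. The condition $F_{jj}=1$ fixes the moduli of the single-path contributions. Equation (6) therefore holds to all orders in $\alpha$, with

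$$
C_{jk}=-T\int_0^\infty\frac{d\nu}{2\pi}\,{\rm tr}\ln\Big[1-\mathsf A_k^\dagger\,\mathsf S_{jk}(\nu)\,\mathsf A_j\,\mathsf S^{\rm t}_{jk}(-\nu)\Big].\tag{22}
$$

We apply this to the resonant surface, with equal heights and $\Theta=0$. The two spectra select $q_x=(\omega_s\mp\nu)/v$, so their phases add up to $\theta_{jk}=2\omega_s(x_k-x_j)/v$ at every $\nu$. Introduce the positive matrices $\mathsf P=\mathsf S_{jj}(\nu)$ and $\mathsf Q=\mathsf S^{\rm t}_{jj}(-\nu)$. The matrix product in Eq. (22) has eigenvalues $\lambda_ae^{i\theta_{jk}}$, where the $\lambda_a(\nu)$ are the squared singular values of $\mathsf P^{1/2}\mathsf A\mathsf Q^{1/2}$.

The $\lambda_a$ do not exceed one. Indeed, the definitions imply $i[\mathsf A^{-1}-(\mathsf A^\dagger)^{-1}]=\mathsf P+\mathsf Q$. For a unit vector $\boldsymbol\eta$ and $\boldsymbol\zeta=\mathsf A\mathsf Q^{1/2}\boldsymbol\eta$, it follows that

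$$
\boldsymbol\zeta^\dagger(\mathsf P+\mathsf Q)\boldsymbol\zeta=-2\,{\rm Im}\,\boldsymbol\zeta^\dagger\mathsf Q^{1/2}\boldsymbol\eta\le1+\boldsymbol\zeta^\dagger\mathsf Q\boldsymbol\zeta ,
$$

so that $\boldsymbol\zeta^\dagger\mathsf P\boldsymbol\zeta\le1$. Choosing $\theta_{12}=\theta_{23}=2\pi/3$, we obtain

$$
\begin{aligned}
\Phi&=3T\int_0^\infty\frac{d\nu}{2\pi}\sum_a\arctan\frac{\sqrt3\,\lambda_a}{2+\lambda_a},\\
\Gamma&=\frac T2\int_0^\infty\frac{d\nu}{2\pi}\sum_a\ln\frac{1+\lambda_a+\lambda_a^2}{(1-\lambda_a)^2}.
\end{aligned}\tag{23}
$$

All contributions to $\Phi$ have the same sign. At any stable coupling, the non-additive phase therefore grows in proportion to the length of the surface. The ratio $\Phi/\Gamma$ tends to $\sqrt3$ when all the $\lambda_a$ are small.

Equation (23) gives only long-time rates. To show that a phase of order one is reached at finite visibility, we take $\alpha\to0$ at fixed $\alpha T$, where the Born-Markov approximation becomes exact [20]. Then $F_{jk}$ is the trace of an operator obeying the master equation of a damped oscillator. Its downward and upward rates are the eigenvalues of $\frac12\omega_0\alpha\mathsf P$ and $\frac12\omega_0\alpha\mathsf Q$ at $\nu=\omega_0$. By Eq. (18), the corresponding jump terms carry the factors $e^{iq_-(x_k-x_j)}$ and $e^{iq_+(x_k-x_j)}$. Thus $F_{jk}$ is the average of the product of these factors over all sequences of jumps.

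For $\omega_s\ne\omega_0$, the vectors $\mathbf w$ with $q_x=q_-$ span all three polarizations, and $\mathsf P$ is invertible. At low velocity, the ratio $\kappa=\|\mathsf Q\|\,\|\mathsf P^{-1}\|$ decreases as $\exp[-4z\min(\omega_0,\omega_s)/v]$, up to powers of $v$. If $\gamma$ is the smallest downward rate, the mean excitation number $\bar n$ of the dipole satisfies $d\bar n/dt\le\gamma[\kappa(\bar n+3)-\bar n]$. For $\kappa<1$ the dipole is therefore stable, with $\bar n\le3\kappa/(1-\kappa)$.

Upward jumps occur at the constant rate $N/T$, plus a stimulated rate whose mean is at most $\bar nN/T$. Except with probability at most $3\kappa(1+N)/(1-\kappa)$, there is no stimulated jump and the dipole ends in its ground state. The jumps then form up-down pairs whose number is Poissonian with mean $N$, and each pair contributes $e^{i\theta_{jk}}$. Hence

$$
F_{jk}=\exp\big[N(e^{i\theta_{jk}}-1)\big]+O\big(\kappa(1+N)\big).\tag{24}
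$$

As $\kappa\to0$, any phase $\Phi$ can be reached with visibility $e^{-\Phi/\sqrt3}$. For $\Phi=1$ rad the visibility is $0.56$, while Eq. (4) forbids values above $0.66$ in any environment.

The phase $\Phi$ can be isolated by the three pairwise measurements proposed in Ref. [4]. Sizeable values at beam velocities require low transition frequencies, such as those of polar molecules. Our first-order results apply to a rotational ground state with dipole moment $d$ on setting $\hbar\omega_0\alpha=2d^2/3$. The optimum (20) would then need a microwave surface resonance, for which we do not propose a material. An Ohmic surface already gives a substantial effect, however. For parallel paths at equal heights, Eq. (15) reads

$$
\phi^{\rm DP}_{jk}=\varphi_0\,\frac{v\tau_c}{2z}\,\frac{3\xi(4-\xi^2)}{(1+\xi^2)^{7/2}},\qquad\xi=\frac{x_k-x_j}{2z}.\tag{25}
$$

Spacings equal to $z$ give $\Phi\simeq4.4\,\varphi_0\,v\tau_c/(2z)$. As an illustration, take $d=1$ debye, $\omega_0/2\pi=1$ GHz, $z=20$ nm and $v=10^3$ m/s. For a cold surface of length $10\ \mu$m and resistivity $10^{-2}\ \Omega\,$m, we find $\varphi_0\simeq0.1$ and $\Phi\approx2$ mrad. This is more than three orders of magnitude above the estimate for atoms in Ref. [4]. The figure assumes a local Ohmic response, and it leaves aside stray fields and the preparation of such closely spaced paths.

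To conclude, non-additive Casimir phases record the real excitations that a moving atom leaves behind. For slow motion near a perfect conductor, the term linear in the polarizability vanishes to all orders in the velocity. Near a material surface, the effect survives without retardation and accumulates along parallel paths. When the excitations carry a sharp momentum along the direction of flight, it can exceed the vdW phase and reach the limit set by the fringe visibilities.
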